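\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\rr{\mathbb R}\def\cc{\mathbb C}\def\P{\mathbb P}\def\E{\mathbb E}
\def\cS{\mathcal S}\def\cR{\mathcal R}\def\cH{\mathcal H}\def\cO{\mathcal O}
\def\fM{\mathfrak M}\def\fH{\mathfrak H}
\def\e{\mathrm e}\def\i{\mathrm i}\def\d{\mathrm d}\def\one{\mathbf 1}
\def\dBL{d_{\mathrm{BL}}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The first law for counting statistics\\ and the stability of thermal equilibrium}
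\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
An $N$-level quantum system $\cS$ exchanges energy with a thermal reservoir $\cR$. Jak\v{s}i\'c, Panangaden, Panati and Pillet proved that the Full Counting Statistics (FCS) of the energy gained by $\cS$ and of the energy lost by $\cR$ agree in the limit of large time $t$ followed by small coupling $\lambda$, provided that the joint system is mixing and the interaction is differentiable. We replace these hypotheses by a necessary and sufficient condition. For an arbitrary family of coupled dynamics, the distance between the two FCS tends to zero with $\lambda$, uniformly in $t$ and for every initial state of $\cS$, if and only if the dynamics have normal invariant states converging in norm to the uncoupled equilibrium state. This condition holds for all bounded interactions and for the standard unbounded ones. For bounded interactions we find the optimal rates in the Wasserstein distances. Under mixing, and for $N\ge2$, we prove that the atoms of the large time FCS of $\cR$ have total mass $O(\lambda^4)$, so that convergence in total variation always fails.}

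\section{Introduction}

The first law of thermodynamics says that the energy received by a body in contact with a heat bath is the energy given up by the bath. In a quantum system these two amounts are the random outcomes of different experiments. One may therefore ask whether their distributions agree, and not only their means.

Let an $N$-level system $\cS$ interact, with strength $\lambda$, with a reservoir $\cR$ initially in thermal equilibrium. Measuring the energy of $\cS$ at times $0$ and $t$ gives the law $\P_{\cS,\lambda,t}$ of its increase. Measuring instead the energy of $\cR$ gives the law $\P_{\cR,\lambda,t}$ of its decrease. These laws are called Full Counting Statistics (FCS); see \cite{JOPP,Rev}. Jak\v{s}i\'c, Panangaden, Panati and Pillet \cite{JPPP} proved that
\begin{equation}\label{old}
\lim_{\lambda\to0}\lim_{t\to\infty}\P_{\cR,\lambda,t}
=\lim_{\lambda\to0}\lim_{t\to\infty}\P_{\cS,\lambda,t}
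\end{equation}
weakly, under two hypotheses: the joint system is mixing for small $\lambda\ne0$, and the bounded interaction $V$ is differentiable along the dynamics of $\cR$. The first hypothesis has to be proved separately for each model, and it fails for confined reservoirs.

An extension of \eqref{old} to unbounded interactions is announced in \cite[Remark 2.1]{JPPP}, and for analytic $V$ all moments converge \cite{Pa}. Later work on energy conservation \cite{BJPPP,BPR,BPP} controls the tails and large deviations of the change of the \emph{total} uncoupled energy. Benoist, Panati and Raqu\'epas \cite{BPR} also remark that, under return to equilibrium, this change tends to zero in the double limit without any regularity of $V$.

Our main result (Theorem~\ref{main}) determines when the first law holds at the level of the FCS. Let $\tau_\lambda$ be any family of dynamics of $\cS+\cR$, and let $\omega_0$ be the equilibrium state of the uncoupled system. Then, in the bounded Lipschitz distance,
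\begin{equation}\label{new}
\lim_{\lambda\to0}\ \sup_{t\in\rr}\ \dBL(\P_{\cR,\lambda,t},\P_{\cS,\lambda,t})=0
\end{equation}
for all initial states of $\cS$ \emph{if and only if} the $\tau_\lambda$ have normal invariant states converging in norm to $\omega_0$. Both implications are quantitative. For bounded interactions, and for the unbounded ones of \cite{DJP}, the condition is automatic and the distance is $O(\lambda)$. Thus mixing, differentiability and the order of the limits can all be dropped.

We also determine how far the topology can be strengthened. For bounded $V$, Theorem~\ref{rates} gives convergence in the Wasserstein distances $W_p$, with optimal rates and in the optimal range of $p$. Theorem~\ref{mix} goes in the other direction: for every mixing model with $N\ge2$, the two large time FCS become mutually singular as $\lambda\to0$. The FCS of the reservoir is described in \cite{JPPP} as typically continuous. We show that its large time limit is always continuous up to a mass $O(\lambda^4)$.

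Section~\ref{setting} describes the setting, and Section~\ref{review} recalls the FCS and the earlier results on which we build. The theorems are stated in Section~\ref{results}, and their optimality is discussed in Section~\ref{optimal}. Section~\ref{proofs} contains the proofs. The facts from modular theory that we use are listed in the Appendix.

\section{Mathematical setting and assumptions}\label{setting}

The system $\cS$ has a Hilbert space $\cH_\cS$ of dimension $N<\infty$, the algebra $\cO_\cS=\mathcal B(\cH_\cS)$, a Hamiltonian $H_\cS=\sum_eeP_e$, and an arbitrary initial density matrix $\rho_\cS$. We write $n$ for the number of distinct eigenvalues of $H_\cS$, $D$ for the diameter of $\spec(H_\cS)$, and $g$ for its smallest gap ($g=1$ if $n=1$). The Gibbs state at inverse temperature $\beta>0$ is $\omega_\cS=Z^{-1}\e^{-\beta H_\cS}$.

The reservoir is a von Neumann algebra $\fM_\cR$ on $\fH_\cR$ with a cyclic and separating unit vector $\Omega_\cR$. The vector state $\omega_\cR$ is $\beta$-KMS for the dynamics
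\[
\tau_\cR^t(A)=\e^{t\delta_\cR}(A)=\e^{\i tL_\cR}A\e^{-\i tL_\cR},\qquad L_\cR=-\beta^{-1}\log\Delta_{\omega_\cR}.
\]
The $C^*$-algebraic setting of \cite{JPPP} takes this form in the GNS representation.

Let $\cO_\cS$ act by left multiplication on the space $\fH_\cS$ of Hilbert--Schmidt operators on $\cH_\cS$. Then $\fM=\cO_\cS\otimes\fM_\cR$ is in standard form on $\fH=\fH_\cS\otimes\fH_\cR$. We denote its modular conjugation by $J$ and omit tensor factors equal to the identity. For $A\in\cO_\cS$, the operator $JAJ$ is right multiplication by $A^*$. The functionals
\[
\omega=\rho_\cS\otimes\omega_\cR,\qquad\omega_0=\omega_\cS\otimes\omega_\cR,\qquad\eta=\tr\otimes\,\omega_\cR
\]
have the vector representatives
\[
\Omega=\rho_\cS^{1/2}\otimes\Omega_\cR,\qquad\Omega_0=\omega_\cS^{1/2}\otimes\Omega_\cR,\qquad\Omega_\eta=\one\otimes\Omega_\cR.
\]
The uncoupled dynamics $\tau_0$ has generator $\delta_0=\i[H_\cS,\cdot\,]+\delta_\cR$ and standard Liouvillean $L_0=H_\cS-JH_\cS J+L_\cR$.

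For $\lambda\ne0$, the coupled dynamics $\tau_\lambda$ is \emph{any} $\sigma$-weakly continuous one-parameter group of $*$-automorphisms of $\fM$. Let $L_\lambda$ be its standard Liouvillean, and set
\[
\epsilon_\lambda=\dist(\Omega_0,\Ker L_\lambda).
\]

The main examples come from an interaction. A self-adjoint operator $V$ affiliated with $\fM$ will be called \emph{admissible} if, for all small $|\lambda|$, the operators $L_0+\lambda V$ and $L_0+\lambda V-\lambda JVJ$ are essentially self-adjoint on the intersections of the domains of their terms, and $\omega_0(\e^{-\beta\lambda V})<\infty$. Every bounded $V$ is admissible, and so are the Pauli--Fierz interactions of \cite{DJ}. Derezi\'nski, Jak\v{s}i\'c and Pillet \cite[Sections 3 and 5]{DJP}, extending the work of Araki, proved the following for admissible $V$. Conjugation by $\e^{\i t(L_0+\lambda V)}$ defines a dynamics $\tau_\lambda$, the vector $\Phi_\lambda=\e^{-\beta(L_0+\lambda V)/2}\Omega_0$ is well defined and after normalization represents a faithful $(\tau_\lambda,\beta)$-KMS state, and
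\begin{equation}\label{GT}
L_\lambda\Phi_\lambda=0,\qquad\|\Phi_\lambda\|^2\le\omega_0(\e^{-\beta\lambda V}).
\end{equation}
For bounded $V$, this dynamics is also implemented by
\[
K_\lambda=H_\cS+L_\cR+\lambda V.
\]

We consider two conditions, neither of which is a standing assumption. The first is a form of the stability property of Haag, Kastler and Trych-Pohlmeyer \cite{HKT}.
\begin{quote}
{\bf Assumption (S)} For small $\lambda\neq0$ there are $\tau_\lambda$-invariant normal states $\zeta_\lambda$ such that $\lim_{\lambda\to0}\|\zeta_\lambda-\omega_0\|=0$.
\end{quote}
The second is the mixing assumption of \cite{JPPP}.
\begin{quote}
{\bf Assumption (M)} For $0<|\lambda|<\lambda_0$ there is a faithful normal $(\tau_\lambda,\beta)$-KMS state $\omega_\lambda$ such that $\lim_{t\to\infty}\zeta(\tau_\lambda^t(A))=\omega_\lambda(A)$ for all $A\in\fM$ and all normal states $\zeta$.
\end{quote}
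Under {\bf(M)} we write $\Omega_\lambda$ for the unit vector representing $\omega_\lambda$ in the natural cone. In this case $\Ker L_\lambda=\cc\Omega_\lambda$.

\section{Review of the full counting statistics}\label{review}

We use the definitions of \cite[Section 4]{JPPP}. The FCS of $\cS$ is
\begin{equation}\label{PS}
\P_{\cS,\lambda,t}(S)=\sum_{e'-e\in S}\omega\big(P_e\tau_\lambda^t(P_{e'})P_e\big).
\end{equation}
The FCS of $\cR$, denoted $\P_{\cR,\lambda,t}$, is the spectral measure for $\Omega$ of
\begin{equation}\label{PR}
Q=\beta^{-1}\log\Delta_{\eta\circ\tau_\lambda^{-t}|\eta}.
\end{equation}
The two experiments disturb the initial state differently: the first destroys the coherences of $\rho_\cS$ between energy levels, while the second leaves them intact. Both measures are weakly continuous in $t$, and we set $\overline\P_{\#,\lambda,T}=T^{-1}\int_0^T\P_{\#,\lambda,t}\,\d t$ for $\#\in\{\cS,\cR\}$.

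Under {\bf(M)}, $\P_{\cS,\lambda,t}$ converges as $t\to\infty$ to the first of the measures
\[
\P_{\cS,\lambda}(S)=\sum_{e'-e\in S}\omega_\lambda(P_{e'})\rho_\cS(P_e),\qquad
\P_{\cS}(S)=\sum_{e'-e\in S}\omega_\cS(P_{e'})\rho_\cS(P_e).
\]
Theorem 4.2 of \cite{JPPP} states that if {\bf(M)} holds and $V\in\Dom(\delta_\cR)$, then both sides of \eqref{old} exist and equal $\P_\cS$.

We rely on two known facts about the change of the total uncoupled energy. First, in the state $\omega_0$ its Laplace transform is a relative R\'enyi functional of $\omega_0$ and its time translate \cite{TM,JOPP}. We use this at the exponent $1/2$. Second, for bounded $V$ its second moment is at most $4\lambda^2\|V\|^2$, and its moment of order $2k+2$ is bounded in time if $V\in\Dom(\delta_0^k)$ \cite{BPP,BPR}. The use of Connes cocycles to express such statistics follows \cite{BBJPP}. The case of an exactly invariant $\omega_0$ corresponds to the familiar condition of strict energy conservation \cite{LP}.

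\section{The first law and stability}\label{results}

Let $\dBL(\mu,\nu)$ be the supremum of $|\int f\,\d(\mu-\nu)|$ over $1$-Lipschitz functions $f$ with $|f|\le1$. This distance metrizes weak convergence. Our main result is:

\begin{theorem}\label{main}
There are constants $c,C>0$, depending only on $\beta$ and $H_\cS$, such that for every dynamics $\tau_\lambda$,
\begin{align}
\sup_{t\in\rr}\dBL(\P_{\cR,\lambda,t},\P_{\cS,\lambda,t})&\le C\epsilon_\lambda&&\text{for all }\rho_\cS,\label{upper}\\
\liminf_{T\to\infty}\dBL(\overline\P_{\cR,\lambda,T},\overline\P_{\cS,\lambda,T})&\ge c\,\epsilon_\lambda^2&&\text{for }\rho_\cS=\omega_\cS.\label{lower}
\end{align}
Moreover, the following statements are equivalent.
\begin{enumerate}
\item[\rm(1)] Assumption {\bf(S)} holds.
\item[\rm(2)] Relation \eqref{new} holds for every $\rho_\cS$.
\item[\rm(3)] For $\rho_\cS=\omega_\cS$, the left-hand side of \eqref{lower} tends to $0$ as $\lambda\to0$.
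\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For every admissible interaction $V$ and small $|\lambda|$,
\[
\epsilon_\lambda^2\le\log\omega_0\big(\e^{-\beta\lambda(V-\omega_0(V))}\big)=O(\lambda^2).
\]
Hence $\sup_t\dBL(\P_{\cR,\lambda,t},\P_{\cS,\lambda,t})=O(\lambda)$, uniformly in $\rho_\cS$.
\end{corollary}

For bounded interactions one can use the stronger distances $W_p(\mu,\nu)=\inf(\E|Y-Y'|^p)^{1/p}$, where the infimum is over all couplings of $\mu$ and $\nu$.

\begin{theorem}\label{rates}
Let $V\in\fM$ be self-adjoint.
\begin{enumerate}
\item[\rm(1)] For all $\lambda$, $t$ and $\rho_\cS$,
\[
W_1(\P_{\cR,\lambda,t},\P_{\cS,\lambda,t})\le2\big(n+2(n-1)D/g\big)|\lambda|\,\|V\|.
\]
If $[\rho_\cS,H_\cS]=0$, then $W_2(\P_{\cR,\lambda,t},\P_{\cS,\lambda,t})\le2|\lambda|\,\|V\|$.
\item[\rm(2)] Let $k\ge0$ be an integer and $V\in\Dom(\delta_\cR^k)$, which is no restriction if $k=0$. For $1\le p\le2k+2$ and $|\lambda|\le1$,
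\[
\sup_{t\in\rr}W_p(\P_{\cR,\lambda,t},\P_{\cS,\lambda,t})\le
\begin{cases}C|\lambda|^{1/p}&\text{for all }\rho_\cS,\\
C|\lambda|^{\min(1,2/p)}&\text{if }[\rho_\cS,H_\cS]=0.\end{cases}
\]
The moments of the two measures up to order $2k+2$ differ by at most $C|\lambda|$. Here $C$ depends only on $H_\cS$, $k$ and an upper bound for $\|\delta_\cR^j(V)\|$, $0\le j\le k$.
\end{enumerate}
\end{theorem}

When $\rho_\cS$ commutes with $H_\cS$, Theorem~\ref{rates} amounts to keeping track of $\lambda$ in the moment bounds of \cite{BPP,BPR}. The new points are the treatment of coherent initial states and the optimality shown in Section~\ref{optimal}.

We now add the mixing assumption, and set $\Lambda_\lambda=-\beta^{-1}\log\Delta_{\omega_\lambda|\eta}$. For bounded $V$, Araki's perturbation formula shows that $\Lambda_\lambda-K_\lambda$ is a constant \cite{DJP}.

\begin{theorem}\label{mix}
Suppose that {\bf(M)} holds and that $0<|\lambda|<\lambda_0$.
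\begin{enumerate}
\item[\rm(1)] The weak limit $\P_{\cR,\lambda}=\lim_{t\to\infty}\P_{\cR,\lambda,t}$ exists. It is the law of $Y'-Y$, where $Y$ and $Y'$ are independent and their laws are the spectral measures of $\Lambda_\lambda$ for $\Omega$ and $\Omega_\lambda$, respectively.
\item[\rm(2)] With $C$ as in \eqref{upper}, $\dBL(\P_{\cR,\lambda},\P_\cS)\le(C+2)\epsilon_\lambda$.
\item[\rm(3)] If $N\ge2$, then for every countable set $S\subset\rr$,
\[
\P_{\cR,\lambda}(S)\le\frac{4\epsilon_\lambda^4}{(1-\|\omega_\cS\|^{1/2})^4},
\]
where $\|\omega_\cS\|<1$ is the largest eigenvalue of $\omega_\cS$.
\end{enumerate}
In particular, if {\bf(S)} also holds and $N\ge2$, then $\P_{\cR,\lambda}\to\P_\cS$ weakly as $\lambda\to0$, whereas $\sup_S|\P_{\cR,\lambda}(S)-\P_\cS(S)|\to1$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(1)] Parts (1) and (2), with Corollary~\ref{cor}, contain the theorem of \cite{JPPP}. For $V\in\Dom(\delta_\cR)$, the factorization in Part (1) is an analytic continuation of a formula in \cite[Section 6.2]{JPPP}.
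\item[(2)] Since \eqref{upper} is uniform in time, it also applies in the van Hove regime $t\sim\lambda^{-2}$.
\item[(3)] For bounded $V$, $\P_{\cR,\lambda,t}$ is the spectral measure of $-L_\cR$ for $\e^{-\i tK_\lambda}\Omega$. With this as the definition, the proof of Theorem~\ref{rates} uses $L_\cR\Omega_\cR=0$ but not the KMS condition. It therefore covers the total energy drawn from several reservoirs at different temperatures.
\end{enumerate}
\end{remark}

The first law \eqref{new} does not require a finite $N$ or a product initial state. Let $\mathcal E$ be the ergodic mean of $\tau_\cR$ on $\fM$, a normal conditional expectation onto the fixed point algebra $\fM_\eta$. For a normal initial state $\zeta$, define the FCS of $\cS$ by \eqref{PS} with $\zeta$ in place of $\omega$. Following \cite{BBJPP}, define the FCS of $\cR$ as the spectral measure of \eqref{PR} for the vector representative of $\zeta\circ\mathcal E$.

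\begin{proposition}\label{ext}
\begin{enumerate}
\item[\rm(1)] Under {\bf(S)}, relation \eqref{new} holds for every normal initial state $\zeta$.
\item[\rm(2)] Let $\dim\cH_\cS=\infty$ and $\tr\e^{-\beta H_\cS}<\infty$, so that $\eta$ is a weight. The equivalence in Theorem~\ref{main} remains true if statements {\rm(2)} and {\rm(3)} are supplemented by the tightness condition
\begin{equation}\label{tight}
\lim_{M\to\infty}\limsup_{\lambda\to0}\ \sup_t\P_{\cS,\lambda,t}(\rr\setminus[-M,M])=0\qquad\text{for }\rho_\cS=\omega_\cS.
\end{equation}
\end{enumerate}
\end{proposition}

\section{Optimality of the results}\label{optimal}

We first give lower bounds for mixing systems. Since $\dBL$ and $W_p$ are lower semicontinuous under weak convergence, these are also lower bounds for the suprema over $t$.

\begin{proposition}\label{sharp}
Let $V$ be bounded, assume {\bf(M)}, and let $[\rho_\cS,H_\cS]=0$. For small $\lambda\ne0$ the following hold, with $c>0$ independent of $\lambda$.
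\begin{enumerate}
\item[\rm(1)] If $\omega(V)\ne\omega_0(V)$, then $\dBL(\P_{\cR,\lambda},\P_{\cS,\lambda})\ge c|\lambda|$.
\item[\rm(2)] If $V\Omega$ is not a finite sum of eigenvectors of $L_\cR$, then $W_p(\P_{\cR,\lambda},\P_{\cS,\lambda})\ge c|\lambda|^{2/p}$.
\item[\rm(3)] If $V\in\Dom(\delta_\cR^k)$, $0<s\le1$ and $V\Omega\notin\Dom(|L_\cR|^{k+s})$, then $W_{2k+2+2s}(\P_{\cR,\lambda},\P_{\cS,\lambda})=\infty$.
\end{enumerate}
\end{proposition}

\begin{example}\label{fermi}
All three cases occur in the fermionic impurity model \cite{AJPP}, whose heavy tails at finite times were found in \cite{BPR}. Let $\cR$ be the free Fermi gas over $L^2(\rr,\d y)$ with one-particle Hamiltonian $h=y$. Take $\cH_\cS=\cc^2$, $H_\cS=\rho_\cS=\sigma_+\sigma_-$, and
\[
V=\sigma_+\sigma_-+\sigma_+\otimes a(f)+\sigma_-\otimes a^*(f),\qquad
f(y)=\frac{(1+|y|)^{-k-1/2}}{\log(2+|y|)}.
\]
By the Jordan--Wigner transformation, the coupled system is a free Fermi gas over $\cc\oplus L^2(\rr)$. For $\lambda\ne0$ the vector $1\oplus0$ is cyclic for its one-particle Hamiltonian, and the corresponding matrix element of the resolvent is
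\[
\big(1+\lambda-z-\lambda^2\langle f|(h-z)^{-1}f\rangle\big)^{-1}.
\]
This is locally bounded up to the real axis, because $f$ is continuous and positive. The one-particle spectrum is thus absolutely continuous, which implies {\bf(M)} \cite{AJPP}. One has $V\in\Dom(\delta_\cR^k)$ and $\omega(V)=1>\omega_0(V)$. Apart from an atom at $0$, the spectral measure of $L_\cR$ for $V\Omega$ is $f(y)^2(1+\e^{-\beta y})^{-1}\d y$, so Part (3) applies for all $s\in\,]0,1]$.

Since $W_p\ge\dBL$ and $\epsilon_\lambda=O(\lambda)$, the exponent in \eqref{upper}, the exponent $\min(1,2/p)$, and the range $p\le2k+2$ are all optimal.
\end{example}

\begin{example}
Let $H_\cS=\sigma_z$ and $V=\sigma_x\otimes\one$. Then $\P_{\cR,\lambda,t}$ is concentrated at $0$, while $\P_{\cS,\lambda,t}$ gives $\{\pm2\}$ the mass $\lambda^2(1+\lambda^2)^{-1}\sin^2(t\sqrt{1+\lambda^2})$. Here $\epsilon_\lambda$ is the distance from $\omega_\cS^{1/2}$ to the span of $\one$ and $\sigma_z+\lambda\sigma_x$, which is of order $|\lambda|$. So the exponent in \eqref{lower} is optimal.

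Now take $H_\cS=0$, let $\cR$ be a spin with Hamiltonian $\sigma_z$, and let $V=\one\otimes\sigma_x$. The two measures exchange roles, and $\sup_tW_2=2|\lambda|(1+\lambda^2)^{-1/2}$. So the constant $2$ in the $W_2$ bound is optimal.
\end{example}

\begin{example}
Let $\cS$ and $\cR$ be two spins with Hamiltonians $\sigma_z$, whose sum we denote by $H_0$. Let $F$ be the flip of the two factors, and let $u=\e^{\i\lambda\sigma_y}\otimes\one$. Define $V$ by $H_0+\lambda V=u(H_0+\lambda F)u^*$. Then $\|\delta_\cR^j(V)\|\le3\cdot2^j$ for all $\lambda$. At $t=\pi/2\lambda$ the propagator is $-\i uF\e^{-\i tH_0}u^*$. For $\rho_\cS=(\one+\sigma_x)/2$, the mean of $\P_{\cS,\lambda,t}$ is $-\cos(2\lambda)\tanh\beta$, while that of $\P_{\cR,\lambda,t}$ differs from $-\tanh\beta$ by $|\sin2\lambda|$. Both measures are carried by $\{0,\pm2\}$, so $W_p^p\ge W_1\ge|\lambda|$ for small $\lambda$. With constants as in Theorem~\ref{rates}(2), the exponent $1/p$ is therefore optimal.
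\end{example}

\begin{example}
Under {\bf(M)} and {\bf(S)}, atoms of $\P_{\cR,\lambda}$ cannot be excluded altogether. Take the reservoir of Example~\ref{fermi}, for which $\fM$ is a factor of type $\mathrm{III}_1$. Let $u\in\fM$ be an isometry such that $uu^*$ is a rank one projection $P\in\cO_\cS$. The map $A\mapsto uAu^*$ identifies $\fM$ with $P\fM P\simeq\fM_\cR$. Pulling back $\tau_\cR$ gives a mixing dynamics with $\omega_\lambda=\eta(u\,\cdot\,u^*)$ and $\Lambda_\lambda=u^*L_\cR u$.

The vector $u^*\Omega_\eta\in\Ker\Lambda_\lambda$ has inner product $\eta(u)$ with both $\Omega_\eta$ and $\Omega_\lambda=\e^{-\beta\Lambda_\lambda/2}\Omega_\eta$. Hence, for $\rho_\cS=\one/N$, the measure $\P_{\cR,\lambda}$ has an atom at $0$ whenever $\eta(u)\ne0$. Now replace $u$ by $uv$ with $v\in\fM$ unitary. The unitary orbit of $\omega_\lambda$ is norm dense among the normal states \cite{CS}, so $\|\omega_\lambda-\omega_0\|$ can be made arbitrarily small. The condition $\eta(uv)\ne0$ holds for a norm dense set of $v$, since any nonempty open set of unitaries spans $\fM$.
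\end{example}

We do not know whether, for $N\ge2$ and a fixed bounded $V$ satisfying {\bf(M)}, atoms can occur at arbitrarily small $\lambda$.

\section{Proofs}\label{proofs}

\subsection{Notation and preliminaries}

Fix $\lambda$ and $t$, recall the operator $Q$ from \eqref{PR}, and set
\[
\alpha=\tau_\lambda^t,\qquad E=JH_\cS J,\qquad E'=\alpha(H_\cS),\qquad
h_t=\|\e^{\i tL_\lambda}\Omega_0-\Omega_0\|.
\]

\begin{lemma}\label{commute}
The operator $Q$ commutes with $\alpha(\cO_\cS)$ and with $J\fM_\eta J\supset J\cO_\cS J$. In particular, $E$, $E'$ and $Q$ commute. With $X=E'-E-Q$,
\begin{equation}\label{key}
\Delta_{\omega_0\circ\alpha^{-1}|\omega_0}=\e^{-\beta X},\qquad
\e^{-\beta X/2}\Omega_0=\e^{\i tL_\lambda}\Omega_0.
\end{equation}
\end{lemma}

\begin{proof}
The modular group of $\eta$ fixes $\fM_\eta\supset\cO_\cS$, and by \eqref{A4} that of $\eta\circ\alpha^{-1}$ fixes $\alpha(\cO_\cS)$. The first assertion follows from \eqref{A2}. Since $[D\omega_0:D\eta]_s=\omega_\cS^{\i s}$, relations \eqref{A1} and \eqref{A3} give, for any faithful $\psi$,
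\[
\Delta_{\psi|\omega_0}^{\i s}=J\Delta_{\omega_0|\psi}^{\i s}J
=J\omega_\cS^{\i s}\Delta_{\eta|\psi}^{\i s}J
=Z^{\i s}\e^{\i\beta sE}\Delta_{\psi|\eta}^{\i s}.
\]
For $\psi=\omega_0\circ\alpha^{-1}$, relations \eqref{A3} and \eqref{A4} give
\[
\Delta_{\psi|\eta}^{\i s}=\alpha(\omega_\cS^{\i s})\Delta_{\eta\circ\alpha^{-1}|\eta}^{\i s}
=Z^{-\i s}\e^{-\i\beta sE'}\e^{\i\beta sQ}.
\]
This proves the first identity in \eqref{key}. The second follows from \eqref{A1}, because $\Omega_\psi=\e^{\i tL_\lambda}\Omega_0$.
\end{proof}

Put $\Psi_e=P_e\Omega$. Define a probability measure $\P$ on triples $(e,e',q)\in\spec(H_\cS)^2\times\rr$ by letting its restriction to a given $e$ be the joint spectral measure of $(E',Q)$ for $\Psi_e$. We write $\E$ for the expectation, and
\[
\varsigma=e'-e,\qquad x=\varsigma-q,\qquad G=E'-Q.
\]
The law of $\varsigma$ is $\P_{\cS,\lambda,t}$, and for Borel functions $\phi$,
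\begin{equation}\label{lawx}
\E|\phi(x)|^2=\sum_e\|\phi(G-e)\Psi_e\|^2.
\end{equation}
Let $\widetilde\P$ be the law of $q$. If $[\rho_\cS,H_\cS]=0$, then $\Psi_e=JP_eJ\Omega$. In that case $\P$ is the joint spectral measure of $(E,E',Q)$ for $\Omega$, and $\widetilde\P=\P_{\cR,\lambda,t}$. The next lemma controls the difference in general.

\begin{lemma}\label{coh}
The variation $m=|\P_{\cR,\lambda,t}-\widetilde\P|$ satisfies
\[
m\le(n-1)\widetilde\P,\qquad m(\rr)\le2(n-1)\big(\E\min(1,x^2/g^2)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $\Omega=\sum_e\Psi_e$, one has for bounded Borel $f$
\[
\int f\,\d(\P_{\cR,\lambda,t}-\widetilde\P)=\sum_{a\ne b}\langle\Psi_a|f(Q)\Psi_b\rangle,
\]
where $a,b\in\spec(H_\cS)$. For $f=1_S$, the sum is bounded in modulus by
\[
\sum_{a\ne b}\|1_S(Q)\Psi_a\|\,\|1_S(Q)\Psi_b\|\le(n-1)\widetilde\P(S).
\]
This gives the first inequality.

Let $|f|\le1$, $\theta_a(y)=\min(1,|y-a|/g)$ and $\xi_a=\|\theta_a(G)\Psi_a\|$. If $a\ne b$, then $\theta_a+\theta_b\ge1$. Thus $A=f(Q)(\theta_a(G)+\theta_b(G))^{-1}$ is a contraction commuting with $G$, and
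\[
|\langle\Psi_a|f(Q)\Psi_b\rangle|
=|\langle\theta_a(G)\Psi_a|A\Psi_b\rangle+\langle\Psi_a|A\theta_b(G)\Psi_b\rangle|
\le\xi_a\|\Psi_b\|+\|\Psi_a\|\xi_b.
\]
By the Cauchy--Schwarz inequality, the sum over $a\ne b$ is at most $2(n-1)(\sum_a\xi_a^2)^{1/2}$. It remains to use \eqref{lawx}.
\end{proof}

\begin{lemma}\label{hell}
$\E\min(1,x^2)\le(1-\e^{-\beta/2})^{-2}\|\omega_\cS^{-1}\|\,h_t^2$.
\end{lemma}

\begin{proof}
Let $w_e=Z^{-1}\e^{-\beta e}$ and $\phi(y)=\e^{-\beta y/2}-1$. One has
\begin{equation}\label{Psi}
\Psi_e=w_e^{-1/2}(J\rho_\cS^{1/2}J)(JP_eJ)\Omega_0.
\end{equation}
The contraction $J\rho_\cS^{1/2}J$ commutes with $G$, and $G-e=X$ on the range of $JP_eJ$. Hence, by \eqref{lawx} and \eqref{key},
\[
\E|\phi(x)|^2\le\sum_ew_e^{-1}\|JP_eJ\phi(X)\Omega_0\|^2\le\|\omega_\cS^{-1}\|\,h_t^2.
\]
Finally, $|\phi(y)|\ge(1-\e^{-\beta/2})\min(1,|y|)$ for all $y\in\rr$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}

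Since $q$ and $\varsigma$ have laws $\widetilde\P$ and $\P_{\cS,\lambda,t}$,
\[
\dBL(\P_{\cR,\lambda,t},\P_{\cS,\lambda,t})\le m(\rr)+\E\min(2,|x|).
\]
By Lemmas~\ref{coh} and~\ref{hell}, this is at most $h_t$ times a constant depending on $\beta$ and $H_\cS$. The operator $\e^{\i tL_\lambda}-\one$ vanishes on $\Ker L_\lambda$, so $h_t\le2\epsilon_\lambda$. This proves \eqref{upper}.

Now let $\rho_\cS=\omega_\cS$. Then $q$ has law $\P_{\cR,\lambda,t}$, and \eqref{key} gives
\[
h_t^2=2-2\langle\Omega_0|\e^{-\beta X/2}\Omega_0\rangle=2\E(1-\e^{-\beta x/2})\le\E\min(2,\beta x).
\]
Let $f_M(y)=\max(-M,\min(y,M))$. We claim that for all real $\varsigma$ and $q$,
\[
\min(2,\beta(\varsigma-q))\le\beta\big(f_M(\varsigma)-f_M(q)\big)+2\cdot1_{\{|\varsigma|>M-2/\beta\}}.
\]
If $q\ge\varsigma$, this holds because $f_M$ is $1$-Lipschitz. If $q<\varsigma$ and the indicator is $1$, it holds because $f_M$ is nondecreasing. In the remaining case the right-hand side equals $\beta(\varsigma-q)$ when $q\ge-M$, and is at least $2$ when $q<-M$. Taking expectations,
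\begin{equation}\label{conv}
h_t^2\le\beta\int f_M\,\d(\P_{\cS,\lambda,t}-\P_{\cR,\lambda,t})+2\P(|\varsigma|>M-2/\beta).
\end{equation}
The last term vanishes for $M=D+2/\beta$. By the mean ergodic theorem, $T^{-1}\int_0^Th_t^2\,\d t\to2\epsilon_\lambda^2$. Averaging \eqref{conv} therefore gives \eqref{lower}, with $c=2/(\beta\max(1,M))$.

By \eqref{upper}, \eqref{lower} and the convexity of $\dBL$, each of the statements (2) and (3) is equivalent to $\epsilon_\lambda\to0$. If $\zeta$ is an invariant normal state, then $\Omega_\zeta\in\Ker L_\lambda$, and $\epsilon_\lambda^2\le\|\zeta-\omega_0\|$ by \eqref{A0}. Conversely, if $\epsilon_\lambda<1$, let $\Phi$ be the normalized projection of $\Omega_0$ onto $\Ker L_\lambda$. Its vector state $\zeta$ is invariant, and
\begin{equation}\label{state}
\|\zeta-\omega_0\|\le2\big(1-|\langle\Phi|\Omega_0\rangle|^2\big)^{1/2}=2\epsilon_\lambda.
\end{equation}
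So (1) is also equivalent to $\epsilon_\lambda\to0$, and Theorem~\ref{main} is proved.

For admissible $V$, Jensen's inequality gives $\langle\Omega_0|\Phi_\lambda\rangle\ge\e^{-\beta\lambda\omega_0(V)/2}$. With \eqref{GT},
\[
1-\epsilon_\lambda^2\ge\frac{\langle\Omega_0|\Phi_\lambda\rangle^2}{\|\Phi_\lambda\|^2}
\ge\frac1{\omega_0(\e^{-\beta\lambda(V-\omega_0(V))})}.
\]
The last denominator is the moment generating function of a centered variable and is finite near $0$, so it equals $1+O(\lambda^2)$. Corollary~\ref{cor} follows from $1-1/a\le\log a$.\qed

\subsection{Proof of Theorem~\ref{rates}}

The unitary $\Gamma=\e^{\i tK_\lambda}\e^{-\i tL_\cR}$ belongs to $\fM$, and $\eta\circ\alpha^{-1}=\eta(\Gamma^*\cdot\,\Gamma)$. Hence $\Delta_{\eta\circ\alpha^{-1}|\eta}=\Gamma\Delta_\eta\Gamma^*$, as in \cite[Section 6.1]{JPPP}. Therefore $Q=-\e^{\i tK_\lambda}L_\cR\e^{-\i tK_\lambda}$ and
\begin{equation}\label{G}
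G=\e^{\i tK_\lambda}K_0\e^{-\i tK_\lambda}=K_0+\lambda B,\qquad B=V-\tau_\lambda^t(V).
\end{equation}
Since $K_0\Psi_e=e\Psi_e$, relation \eqref{lawx} gives
\begin{equation}\label{second}
\E x^2\le4\lambda^2\|V\|^2.
\end{equation}

Next we prove the moment bound of \cite{BPR} with its dependence on $\lambda$. Let $V\in\Dom(\delta_\cR^k)$ and $|\lambda|\le1$. Equip the algebra $\Dom(\delta_\cR^j)$ with the norm $\|A\|_j=\sum_{l\le j}\|\delta_\cR^l(A)\|$. The generator $\delta_\lambda$ of $\tau_\lambda$ differs from $\delta_\cR$ by $\i[H_\cS+\lambda V,\cdot\,]$, which is bounded for $\|\cdot\|_j$ when $j\le k$. By induction on $j$, $\Dom(\delta_\lambda^j)=\Dom(\delta_\cR^j)$ for $j\le k$, with graph norms equivalent uniformly in $\lambda$. Since $\tau_\lambda^t$ preserves the graph norms of $\delta_\lambda$, we get $\|B\|_k\le C$ for all $t$.

Define $A_1=\lambda B$ and $A_{j+1}=-\i\delta_0(A_j)+\lambda BA_j$ for $1\le j\le k$. By induction,
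\[
(G-e)^j\Psi_e=A_j\Psi_e,\qquad\|A_j\|_{k+1-j}\le C|\lambda|\qquad(1\le j\le k+1).
\]
Thus $\E x^{2k+2}\le C\lambda^2$. Together with \eqref{second}, this yields
\begin{equation}\label{pth}
W_p(\widetilde\P,\P_{\cS,\lambda,t})^p\le\E|x|^p\le C|\lambda|^{\min(p,2)},\qquad1\le p\le2k+2.
\end{equation}
The bounds for $[\rho_\cS,H_\cS]=0$ follow from \eqref{second} and \eqref{pth}.

For general $\rho_\cS$, couple $\P_{\cR,\lambda,t}$ and $\widetilde\P$ by leaving their common part in place and coupling the remainders independently. This gives
\[
W_p(\P_{\cR,\lambda,t},\widetilde\P)^p\le2^{p-1}\int|q|^p\,\d m(q).
\]
Now $|q|^p\le2^{p-1}(D^p+(|q|-D)_+^p)$, and $(|q|-D)_+\le|x|$ holds $\P$-almost surely. By Lemma~\ref{coh},
\begin{equation}\label{weighted}
\int|q|^p\,\d m(q)\le2^{p-1}(n-1)\Big(2D^pg^{-1}(\E x^2)^{1/2}+\E|x|^p\Big).
\end{equation}
For $p=1$, the triangle inequality and \eqref{second} give Part (1). In general, \eqref{weighted} is at most $C|\lambda|$, which gives the bound $C|\lambda|^{1/p}$. Finally, the moments of order $j\le2k+2$ differ by at most
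\[
\int|q|^j\,\d m(q)+\E|(\varsigma-x)^j-\varsigma^j|\le C|\lambda|.
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{mix}}

Write $\Lambda=\Lambda_\lambda$ and $v_s=[D\eta:D\omega_\lambda]_s\in\fM$. Since $\omega_\lambda$ is invariant, \eqref{A3} and \eqref{A4} give
\[
\e^{\i\beta sQ}=\tau_\lambda^t(v_s)\,\e^{-\i\beta s\Lambda}.
\]
By {\bf(M)} and polarization, $\tau_\lambda^t(v_s)\to\omega_\lambda(v_s)\one$ weakly as $t\to\infty$. By \eqref{A3} and \eqref{A1},
\[
\omega_\lambda(v_s)=\langle\Omega_\lambda|\Delta_{\eta|\omega_\lambda}^{\i s}\Omega_\lambda\rangle
=\langle\Omega_\lambda|J\e^{-\i\beta s\Lambda}\Omega_\lambda\rangle
=\langle\Omega_\lambda|\e^{\i\beta s\Lambda}\Omega_\lambda\rangle.
\]
The characteristic function of $\P_{\cR,\lambda,t}$ thus converges to that of $Y'-Y$, which proves Part (1).

Letting $t\to\infty$ in \eqref{upper} gives $\dBL(\P_{\cR,\lambda},\P_{\cS,\lambda})\le C\epsilon_\lambda$. By \eqref{state} with $\Phi=\Omega_\lambda$, one has $\dBL(\P_{\cS,\lambda},\P_\cS)\le\|\omega_\lambda-\omega_0\|\le2\epsilon_\lambda$. This proves Part (2).

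Part (3) rests on the following lemma. Without coupling, the spectral measure of $\Lambda$ for $\Omega_\eta$ is carried by the strictly positive eigenvalues $-\beta^{-1}\log w_e$. Mixing rules out positive eigenvalues altogether.

\begin{lemma}\label{eig}
Under {\bf(M)}, the operator $\Lambda$ has no eigenvalue in $]0,\infty[$.
\end{lemma}

\begin{proof}
Let $\Lambda\Psi=y\Psi$ with $\|\Psi\|=1$. By \eqref{A2}, $\Lambda$ commutes with $J\cO_\cS J$. We may therefore assume that $JPJ\Psi=\Psi$ for a rank one projection $P\in\cO_\cS$.

By \eqref{A2} and the KMS condition, $\e^{\i t\Lambda}$ implements $\tau_\lambda^t$. The vector state of $\Psi$ is thus invariant, and by {\bf(M)} it equals $\omega_\lambda$. Consequently $A\Omega_\lambda\mapsto A\Psi$ extends to an isometry in $\fM'$. Write this isometry as $JuJ$ with $u\in\fM$. Then $J\Psi=u\Omega_\lambda$ and $Pu\Omega_\lambda=u\Omega_\lambda$. Since $\Omega_\lambda$ is separating, $Pu=u$, so that $uu^*\le P$.

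By \eqref{A1}, $\Delta_{\eta|\omega_\lambda}J\Psi=\e^{\beta y}J\Psi$, and
\[
\e^{\beta y}=\|\Delta_{\eta|\omega_\lambda}^{1/2}u\Omega_\lambda\|^2
=\|u^*\Omega_\eta\|^2=\eta(uu^*)\le\eta(P)=1.\qedhere
\]
\end{proof}

Let $\Pi=1_{]-\infty,0]}(\Lambda)$. A convolution with a continuous measure is continuous. So Part (1) and Lemma~\ref{eig} give, for countable $S$,
\[
\P_{\cR,\lambda}(S)\le\|\Pi\Omega\|^2\,\|\Pi\Omega_\lambda\|^2.
\]
From $\Omega_\lambda=\e^{-\beta\Lambda/2}\Omega_\eta$ we get $\|\Pi\Omega_\eta\|\le\|\Pi\Omega_\lambda\|$. Moreover, $\Pi$ commutes with $J\cO_\cS J$, while $\Omega=J\rho_\cS^{1/2}J\Omega_\eta$ and $\Omega_0=J\omega_\cS^{1/2}J\Omega_\eta$. Hence
\[
\|\Pi\Omega\|\le\|\Pi\Omega_\lambda\|,\qquad
\|\Pi\Omega_0\|\le\|\omega_\cS\|^{1/2}\|\Pi\Omega_\lambda\|.
\]
The second inequality implies
\[
(1-\|\omega_\cS\|^{1/2})\|\Pi\Omega_\lambda\|\le\|\Omega_\lambda-\Omega_0\|.
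\]
Since $\Ker L_\lambda=\cc\Omega_\lambda$ and $\langle\Omega_0|\Omega_\lambda\rangle\ge0$, one has $\|\Omega_\lambda-\Omega_0\|^2=2-2(1-\epsilon_\lambda^2)^{1/2}\le2\epsilon_\lambda^2$. This proves Part (3). The last assertion of the theorem follows because $\P_\cS$ has finite support.\qed

\subsection{Proof of Proposition~\ref{ext}}

Any unit vector $\Phi\in\fH$ can replace $\Omega$ in the definitions of the two FCS and of $\P$, and Lemma~\ref{coh} remains valid. Passing from $\Phi$ to $\Phi'$ changes each FCS by at most $2\|\Phi-\Phi'\|$ in variation norm, for all $\lambda$ and $t$. The set of unit vectors for which \eqref{new} holds is therefore closed.

(1) Let $\Phi=JAJ\Omega_\eta$ be a unit vector with $A\in\fM_\eta$. Then \eqref{Psi} holds with $A$ in place of $\rho_\cS^{1/2}$, and Lemma~\ref{hell} holds with an extra factor $\|A\|^2$. So \eqref{new} holds for $\Phi$. By the mean ergodic theorem, $J\fM_\eta J\Omega_\eta$ is dense in $\Ker L_\cR$, which contains the vector representative of $\zeta\circ\mathcal E$. This proves \eqref{new} for the state $\zeta\circ\mathcal E$.

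It remains to show that $(\zeta-\zeta\circ\mathcal E)(P_eA_jP_e)\to0$ whenever $A_j=\tau_{\lambda_j}^{t_j}(P_{e'})$ and $\lambda_j\to0$. Fix $s$ and let $v_j=[D(\omega_0\circ\tau_{\lambda_j}^{-t_j}):D\omega_0]_s$. By \eqref{key} and $h_t\le2\epsilon_\lambda$, the spectral measure of $X$ for $\Omega_0$ tends to the point mass at $0$. Hence $v_j\Omega_0=\e^{-\i\beta sX}\Omega_0\to\Omega_0$. Since $\Omega_0$ is cyclic for $\fM'$, $v_j\to\one$ strongly.

The modular group of $\omega_0\circ\tau_{\lambda_j}^{-t_j}$ fixes $A_j$, so $\sigma_{\omega_0}^s(A_j)=v_j^*A_jv_j$. Every $\sigma$-weak cluster point $A$ of $(A_j)$ is therefore $\tau_0$-invariant. Then $P_eAP_e$ is $\tau_0$-invariant and commutes with $H_\cS$, so it lies in $\fM_\eta$, where $\zeta$ and $\zeta\circ\mathcal E$ agree.

(2) The proof of Lemma~\ref{commute} applies to the weight $\eta$, with $X$ and $G$ defined by the joint functional calculus. If $\rho_\cS$ is supported in finitely many eigenspaces of $H_\cS$, then Lemmas~\ref{coh} and~\ref{hell} hold with $n$, $g$ and $\|\omega_\cS^{-1}\|$ computed on those eigenspaces. The corresponding vectors $\Omega$ approximate that of any density matrix, so {\bf(S)} implies \eqref{new}.

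For $\rho_\cS=\omega_\cS$, the variable $e$ has the Gibbs law. Under {\bf(S)}, the law of $e'$ is within $\|\omega_0\circ\tau_\lambda^t-\omega_0\|\le2\|\zeta_\lambda-\omega_0\|$ of it, and \eqref{tight} follows. Conversely, \eqref{conv} still holds for every $M$. Average it over $t$, then let $\lambda\to0$ and $M\to\infty$. Statement (3) and \eqref{tight} then give $\epsilon_\lambda\to0$.\qed

\subsection{Proof of Proposition~\ref{sharp}}

In Theorem~\ref{mix}(1) we may replace $\Lambda_\lambda$ by $K_\lambda$, since an additive constant cancels in $Y'-Y$.

(1) With $M=D+1$ one has $|q-f_M(q)|\le(|x|-1)_+\le x^2$. By \eqref{G} and \eqref{second}, uniformly in $t$,
\[
\int f_M\,\d(\P_{\cS,\lambda,t}-\P_{\cR,\lambda,t})=\E x+O(\lambda^2)
=\lambda\,\omega(V-\tau_\lambda^t(V))+O(\lambda^2).
\]
Let $t\to\infty$ and use $\|\omega_\lambda-\omega_0\|=O(\lambda)$.

(2) Let $\Sigma=\spec(H_\cS)-\spec(H_\cS)$. For some $e$, the spectral measure of $K_0$ for $V\Psi_e$ has infinite support. Choose $y_0$ in this support with $3a:=\dist(e-y_0,\Sigma)>0$, and let $I=\,]y_0-a,y_0+a[$. The projection $JP_eJ$ commutes with $K_\lambda$, and $(K_\lambda-e)\Psi_e=\lambda V\Psi_e$. Hence
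\[
\mathrm{Prob}(Y\in I)\ge\|1_I(K_\lambda)\Psi_e\|^2
\ge\lambda^2(|y_0-e|+a)^{-2}\|1_I(K_\lambda)V\Psi_e\|^2.
\]
Spectral measures of $K_\lambda$ converge weakly to those of $K_0$, so the last norm stays away from $0$ as $\lambda\to0$. Similarly, $\Omega_\lambda\to\Omega_0$ gives
\[
\liminf_{\lambda\to0}\mathrm{Prob}(|Y'-e|<a)\ge\omega_\cS(P_e)>0.
\]
By independence, $\P_{\cR,\lambda}$ puts mass at least $c\lambda^2$ at distance greater than $a$ from $\Sigma$. Since $\P_{\cS,\lambda}$ is carried by $\Sigma$, we get $W_p^p\ge ca^p\lambda^2$.

(3) Suppose that the distance is finite. Then $Y'-Y$ has a finite absolute moment of order $2k+2+2s$, and by independence so does $Y$. This means that $\Omega\in\Dom(|K_\lambda|^{k+1+s})$. Since $H_\cS\Omega=E\Omega$ and $E$ commutes with $K_\lambda$,
\[
\lambda V\Omega=(K_\lambda-E)\Omega\in\Dom(|K_\lambda|^{k+s}).
\]
The operator $H_\cS+\lambda V$ preserves $\Dom(L_\cR^j)$ for $j\le k$, so $\Dom(K_\lambda^{k+1})=\Dom(L_\cR^{k+1})$. By interpolation, $\Dom(|K_\lambda|^{k+s})=\Dom(|L_\cR|^{k+s})$. This contradicts the hypothesis on $V\Omega$.\qed

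\appendix
\section{Summary of the modular theory used}

The following facts are standard; see \cite[Section 2.5]{BR}, \cite[Appendix C]{AM} and \cite[Chapters VIII--IX]{Ta}.

A normal positive functional $\varphi$ on $\fM$ has a unique vector representative $\Omega_\varphi$ in the natural cone. These vectors are fixed by $J$, have nonnegative inner products, and satisfy
\begin{equation}\label{A0}
\|\Omega_\varphi-\Omega_\psi\|^2\le\|\varphi-\psi\|.
\end{equation}
The standard Liouvillean $L$ of a dynamics $\tau$ satisfies $\tau^t(A)=\e^{\i tL}A\e^{-\i tL}$ and $\e^{\i tL}\Omega_\varphi=\Omega_{\varphi\circ\tau^{-t}}$.

Let $\varphi,\psi,\chi$ be faithful, let $A\in\fM$, and let $\sigma_\varphi$ be the modular group of $\varphi$. The subspace $\fM\Omega_\varphi$ is a core for $\Delta_{\psi|\varphi}^{1/2}$, and
\begin{gather}
\Delta_{\psi|\varphi}^{1/2}A\Omega_\varphi=JA^*\Omega_\psi,\qquad
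J\Delta_{\psi|\varphi}J=\Delta_{\varphi|\psi}^{-1},\label{A1}\\
\Delta_{\psi|\varphi}^{\i s}A\Delta_{\psi|\varphi}^{-\i s}=\sigma_\psi^s(A),\qquad
\Delta_{\psi|\varphi}^{\i s}JAJ\Delta_{\psi|\varphi}^{-\i s}=J\sigma_\varphi^s(A)J.\label{A2}
\end{gather}
The Connes cocycle
\begin{equation}\label{A3}
[D\psi:D\varphi]_s=\Delta_{\psi|\chi}^{\i s}\Delta_{\varphi|\chi}^{-\i s}
\end{equation}
is a unitary in $\fM$ that does not depend on $\chi$. For every automorphism $\alpha$,
\begin{equation}\label{A4}
\sigma^s_{\varphi\circ\alpha^{-1}}=\alpha\circ\sigma_\varphi^s\circ\alpha^{-1},\qquad
[D(\psi\circ\alpha^{-1}):D(\varphi\circ\alpha^{-1})]_s=\alpha([D\psi:D\varphi]_s).
\end{equation}
The second relation in \eqref{A1} and the relations \eqref{A2}--\eqref{A4} also hold for faithful normal semifinite weights. Finally, a faithful normal state $\varphi$ is $(\tau,\beta)$-KMS if and only if $\tau^t=\sigma_\varphi^{-t/\beta}$.

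\end{document}
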